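# Iteration-free proofs of Zhang's local estimates for parabolic equations with singular drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Q. S. Zhang proved that weak solutions of $\partial_tu-\Delta u+b\cdot\nabla u=0$ are locally bounded when $\operatorname{div}b\le0$ and $|b|\ln^2(1+|b|)$ is form bounded. We prove this with one family of test functions and one ordinary differential inequality. The proof needs no Moser or De Giorgi iteration, no special cutoff and no approximation of the drift. It also allows $\ln^\alpha$ in place of $\ln^2$ for every $\alpha>1$. We then give a short proof, again without iteration, of the other main theorem of Zhang's paper, the gradient bound for the linearized Navier–Stokes system.

## 1. Known results and what is new

Write $X=(x,t)$, $Q_r(X)=B_r(x)\times(t-r^2,t)$ and $Q_r=Q_r(0)$. Let
$$L=\partial_t-\Delta+b\cdot\nabla .$$
Zhang's paper [Z2] has two main theorems, and we prove both. Theorem numbers refer to its arXiv version.

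### 1.1 The scalar equation

**Theorem A.** Let $\ell:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\ell(1)>0$ and
$$\int_1^\infty\frac{d\lambda}{\lambda\,\ell(\lambda)}<\infty .\tag{1}$$
Let $0<r<R$ and $Q=Q_R\subset\mathbb R^n\times\mathbb R$. Suppose that $b\in L^2(Q)$, that $\operatorname{div}b\le0$ in distributions, and that
$$\iint_Q|b|\,\ell(|b|)\,\phi^2\le k\iint_Q|\nabla\phi|^2\qquad\text{for all }\phi\in C_c^\infty(Q).\tag{2}$$
If $u,\nabla u\in L^2(Q)$ and $Lu=0$ in distributions, then
$$\|u\|_{L^\infty(Q_r)}\le C(n,k,\ell,r,R)\,\|u\|_{L^2(Q_R)} .$$

The case $\ell(\lambda)=\ln^2(1+\lambda)$ is [Z2, Theorem 1.1], together with the mean value inequality obtained in its proof. That theorem improved [Z1], where $\operatorname{div}b=0$ and $\ell$ is a positive power.

The simplest proof I know at this strength is Zhang's own. It has four parts:

1. Approximation of $u$ by solutions with smooth drifts, for which it refers to [Z1].
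2. A special cutoff satisfying $|\nabla\phi|\le C\phi|\ln\phi|^{3/2}$.
3. A splitting into three regions, which gives an energy inequality with constant $\exp(C/\delta^2)$ between cylinders at distance $\delta$.
4. A Moser iteration with radii adapted to this constant.

Later proofs for supercritical drifts also use Moser iteration. Nazarov and Ural'tseva [NU] and Albritton and Dong [AD] treat $b\in L^q_tL^p_x$ with $2/q+n/p<2$, among other classes, where the energy constant is a power of $1/\delta$. Albritton and Dong also show that quantitative local boundedness fails for $b\in L^\infty_tL^{n/2}_x$. For such drifts $|b|$ itself is form bounded when $n\ge3$.

**What is new.** Section 2 uses none of the four parts above. We take an ordinary cutoff $\psi$ and test with
$$w_s=\big((\psi-s)_+u-1\big)_+ .$$
Increasing $s$ shrinks the domain and raises the truncation level at the same time. The source term $L((\psi-s)u)$ does not depend on $s$. As a result, a single weighted integral of $w_s$ obeys a differential inequality that forces it to vanish. The more general condition (1) costs nothing extra.

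### 1.2 The linearized Navier–Stokes system

Let $n=3$ and consider
$$Lu=\nabla P,\qquad \operatorname{div}u=0.\tag{3}$$
The first equation is tested only against divergence-free fields in $C_c^\infty$, so nothing is assumed about $P$. Put $K(x,t)=(|x|+\sqrt t)^{-4}$ for $t>0$, and $K=0$ otherwise.

**Theorem B.** There are absolute constants $\kappa_0,C>0$ with the following property. Let $u$ solve (3) in $Q=Q_r$, with $b,\nabla u\in L^2(Q)$ and
$$M:=\operatorname*{ess\,sup}_{-r^2<t<0}\int_{B_r}|u(y,t)|\,dy<\infty .$$
Suppose that
$$\kappa:=\sup_{X\in Q}\int_Q\big[K(X-Y)+K(Y-X)\big]\,|b(Y)|\,dY\le\kappa_0 .\tag{4}$$
Then $|u|\le Cr^{-3}M$ and $|\nabla u|\le Cr^{-4}M$ a.e. in $Q_{r/2}$.

This contains [Z2, Theorem 1.2] in the corrected form given in the 2019 addendum and in [Z3]. Section 4 gives the deduction.

The only earlier proof I know for Kato-class drifts is again Zhang's. It differentiates a corrected version of O'Leary's representation formula [O] term by term, proves a convolution inequality for $K$, and runs one infinite iteration for $u$ and another for $\nabla u$. Recently Ibdah [I] obtained related whole-space kernel bounds for subcritical Lebesgue drifts, using Levi's parametrix method.

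**What is new.** Our representation formula consists of convolutions, so differentiating it is immediate. One truncation replaces the convolution inequality and both iterations. We also remove the hypothesis $\operatorname{div}b=0$ and the term $r^{-5}\|\nabla u\|_{L^1}$ in Zhang's gradient estimate.

### 1.3 Tools and credit

Besides elementary facts about Sobolev functions and the heat and Newton kernels, we use only the parabolic Sobolev inequality [LSU, Ch. II, §3]. For $w\in L^\infty_tL^2_x\cap L^2_tH^1_0$ on a cylinder, it states that
$$\|w\|_{2+4/n}^2\le C_n\Big(\operatorname*{ess\,sup}_t\int w^2\,dx+\iint|\nabla w|^2\Big).\tag{5}$$

Level truncation goes back to De Giorgi and Stampacchia. Differential inequalities for $\int(u-s)_+$ are a classical route to global bounds [LU, Ch. II, §5]. Tilli [T] used a differential inequality in place of iteration in the local elliptic theory. Removing the pressure by taking the curl follows Serrin [S]. Truncated fundamental solutions and distance weights are standard devices.

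## 2. Proof of Theorem A

Constants $C$ depend only on $n,k,r,R$. Norms and double integrals are over $Q$ unless marked otherwise.

Let $\mathcal H=L^2(-R^2,0;H^1_0(B_R))$. By density and Fatou's lemma, (2) holds for all $\phi\in\mathcal H$. Since $b\in L^2$ and $\operatorname{div}b\le0$, density also gives
$$\iint b\cdot\nabla\phi\ge0\qquad\text{for }0\le\phi\in\mathcal H .\tag{6}$$

It suffices to find $\varepsilon=\varepsilon(n,k,\ell,r,R)\in(0,1]$ such that $\|u\|_2\le\varepsilon$ implies $u\le2$ a.e. in $Q_r$. The theorem then follows by applying this to $\pm\varepsilon u/\|u\|_2$. So assume $\|u\|_2\le\varepsilon\le1$.

Fix a smooth $\psi$ with $0\le\psi\le1$, equal to $1$ on $Q_r$ and to $0$ near the bottom and side of $Q$. Put
$$f=(1+|b|)|u|+|\nabla u| .$$
For $0\le s\le1$ define
$$\zeta=(\psi-s)_+,\qquad w=(\zeta u-1)_+,\qquad A_s=\{w>0\},$$
$$F(s)=\iint fw,\qquad m(s)=\iint_{A_s}fu .$$

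The function $m$ is bounded. To see this, apply (2) to $\chi u$, where $\chi\in C_c^\infty(B_R)$ equals $1$ wherever $\psi\ne0$, and use $|b|\le1+|b|\ell(|b|)/\ell(1)$.

On $A_s$ we have $u>1$ and $w<u$. Moreover $w=u\int_s^1\mathbf 1_{A_\sigma}\,d\sigma$, so $F(s)=\int_s^1m(\sigma)\,d\sigma$. Thus $F$ is Lipschitz, and
$$F'=-m\ \text{ a.e.},\qquad F\le m,\qquad |A_s|\le\iint_{A_s}u^2\le m .\tag{7}$$

### Step 1. The energy inequality

We claim that
$$\operatorname*{ess\,sup}_t\int w^2\,dx+\iint|\nabla w|^2\le CF(s).\tag{8}$$
On the open set $\{\psi>s\}$, the function $v=\zeta u$ satisfies
$$Lv=g:=uL\psi-2\nabla\psi\cdot\nabla u,\qquad |g|\le Cf .$$
Inequality (8) comes from testing this equation with $w=(v-1)_+$ and discarding the drift by (6).

Here is the justification for weak solutions. Fix $N>0$ and let
$$\beta(z)=\int_{-\infty}^z\min\{(y-1)_+,N\}\,dy .$$
Let $v_j=\zeta u_j$, where the $u_j$ are space-time mollifications of $u$ such that $u_j\to u$ and $\nabla u_j\to\nabla u$ a.e. Fix $\tau<0$. Since $(\partial_t-\Delta)u=-b\cdot\nabla u\in L^1$, the product rule gives
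$$h_j:=(\partial_t-\Delta)v_j\longrightarrow g-b\cdot\nabla v\quad\text{in }L^1(\{\psi>s,\ t<\tau\}).$$
Each $u_j$ is bounded, so $\beta'(v_j)$ vanishes near $\{\psi\le s\}$. Integration by parts therefore gives
$$\int\beta(v_j(x,\tau))\,dx+\iint_{\{t<\tau,\ 1<v_j<N+1\}}|\nabla v_j|^2=\iint_{\{t<\tau\}}h_j\,\beta'(v_j).$$
Since $\beta'$ is bounded and continuous, the right side converges to
$$\iint_{\{t<\tau\}}g\,\beta'(v)-\iint_{\{t<\tau\}}b\cdot\nabla\beta(v).$$
This is at most $CF(s)$, by $0\le\beta'(v)\le w$ and by (6) with $\phi=\mathbf 1_{\{t<\tau\}}\beta(v)$. For a.e. $\tau$, apply Fatou's lemma on the left and then let $N\to\infty$. This proves (8).

### Step 2. The differential inequality

Fix $s$ with $F=F(s)>0$, and let $\gamma=1/(n+2)$. Hölder's inequality, (5), (7) and (8) give
$$\|w\|_2\le|A_s|^\gamma\|w\|_{2+4/n}\le Cm^\gamma F^{1/2}\le Cm^{1/2}F^\gamma .$$
Also $\|w\|_2\le\|u\|_2\le\varepsilon\le\varepsilon m^{1/2}F^{-1/2}$. Together these say that
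$$\|w\|_2\le Cm^{1/2}\lambda^{-2},\qquad\text{where }\ \lambda=\Lambda(F),\quad \Lambda(z)=\max\{z^{-\gamma/2},\ \varepsilon^{-1/2}z^{1/4}\}.\tag{9}$$
The minimum of $\Lambda$ is $\lambda_0=\varepsilon^{-1/(n+4)}$, so $\lambda\ge1$.

On $A_s$ we have $w/u\le\zeta$ and $\zeta\nabla u=\nabla w-u\nabla\psi$. Hence $(w/u)|\nabla u|\le|\nabla w|+Cu$. Since $\ell$ is nondecreasing, we also have $1+|b|\le2\lambda+|b|\ell(|b|)/\ell(\lambda)$. Therefore
$$\frac fu\,w^2\le\frac{|b|\ell(|b|)}{\ell(\lambda)}\,w^2+C\lambda\,w\,(|\nabla w|+u)\qquad\text{on }A_s .$$
Now apply Cauchy–Schwarz, followed by (2) and (7)–(9):
$$F^2\le m\iint_{A_s}\frac fu\,w^2\le Cm\Big(\frac F{\ell(\lambda)}+\lambda\|w\|_2\,m^{1/2}\Big)\le C\Big(\frac{mF}{\ell(\lambda)}+\frac{m^2}\lambda\Big).$$
Solving this quadratic inequality for $F$ yields
$$F\le C\,m\,\omega(\Lambda(F)),\qquad\text{where }\ \omega(\lambda)=\frac1{\ell(\lambda)}+\frac1{\sqrt\lambda}.\tag{10}$$

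### Step 3. Conclusion

Suppose $F(1/2)>0$. Then $F>0$ on $[0,1/2]$, and there (10) reads
$$1\le C\,\omega(\Lambda(F))\,\frac{-F'}{F}\qquad\text{a.e.}$$
Integrate in $s$, and substitute $\lambda=\Lambda(z)$ on each of the two branches of $\Lambda$:
$$\frac12\le C\int_0^\infty\omega(\Lambda(z))\,\frac{dz}z=C\Big(\frac2\gamma+4\Big)\int_{\lambda_0}^\infty\omega(\lambda)\,\frac{d\lambda}\lambda .$$
By (1), the right side tends to $0$ as $\varepsilon\to0$. For a suitable $\varepsilon=\varepsilon(n,k,\ell,r,R)$ this is a contradiction.

Hence $F(1/2)=0$, so $(\psi-\tfrac12)_+u\le1$ a.e. In particular, $u\le2$ a.e. in $Q_r$. ∎

## 3. Proof of Theorem B

All constants in this section are absolute. We write $*$ for convolution in space-time and $*_x$ for convolution in space.

### Step 1. A local representation

We claim that for each $\rho>0$ and a.e. $X$ with $\overline{Q_\rho(X)}\subset Q$,
$$|\nabla u(X)|\le C\rho^{-4}M+C\int_{Q_\rho(X)}K(X-Y)\,|b(Y)|\,|\nabla u(Y)|\,dY.\tag{11}$$
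By parabolic scaling we may take $\rho=1$.

Let $\Gamma=1/(4\pi|x|)$, and let $G$ be the heat kernel, extended by zero to $t\le0$. Take $\chi\in C_c^\infty(B_{1/2})$ and $\eta\in C_c^\infty(-1,1)$, both equal to $1$ near the origin. Put $N=\chi\Gamma$ and $H=\eta(t)\chi(x)G$. Then
$$-\Delta N=\delta-\theta,\qquad(\partial_t-\Delta)H=\delta-\Theta,$$
where $\theta\in C_c^\infty(B_{1/2})$, and $\Theta\in C_c^\infty(\mathbb R^4)$ is supported in $B_{1/2}\times[0,1)$.

Define $\Pi v=N*_x\operatorname{curl}\operatorname{curl}v$. Since $\operatorname{div}u=0$, we have $\Pi u=u-\theta*_xu$. Testing (3) with curls gives $\operatorname{curl}Lu=0$, so
$$(\partial_t-\Delta)\Pi u=-\Pi(b\cdot\nabla u).$$
Convolving this identity with $H$ gives
$$u=\theta*_xu+\operatorname{curl}\operatorname{curl}\Big[(N*_x\Theta)*u-(N*_xH)*(b\cdot\nabla u)\Big].\tag{12}$$
These convolutions involve only values in $\overline{Q_1(X)}$. Thus (12) holds in distributions on the open set of $X$ with $\overline{Q_1(X)}\subset Q$.

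Take the gradient of (12) and put all derivatives on the kernels. The kernels $\theta$ and $N*_x\Theta$ are smooth, so their terms contribute at most $CM$. Since $K$ is locally integrable and $b\cdot\nabla u\in L^1$, claim (11) follows from
$$|\nabla^3(N*_xH)|\le CK\qquad\text{for }|x|<1,\ 0<t<1 .\tag{13}$$

To check (13), write
$$N*_x(\chi G)=\Gamma*_xG-\big((1-\chi)\Gamma\big)*_xG-N*_x\big((1-\chi)G\big).$$
The functions $(1-\chi)\Gamma$ and $(1-\chi)G$ have bounded third spatial derivatives, while $G(\cdot,t)$ and $N$ are bounded in $L^1(\mathbb R^3)$. So the last two terms have bounded third derivatives. This suffices for them, because $K\ge1/16$ in the region considered.

For the first term, use $\Gamma*_xG(\cdot,t)=\int_t^\infty G(\cdot,s)\,ds$ and $|\nabla^3G(x,s)|\le C(|x|^2+s)^{-3}$. These give
$$|\nabla^3(\Gamma*_xG)|\le C(|x|^2+t)^{-2}\le CK .$$
This proves (13), and hence (11).

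### Step 2. One truncation

For $X\in Q$ let $d(X)=\min\{r-|x|,\sqrt{t+r^2}\}$, and put $h=d^4|\nabla u|$. Outside a single null set, (11) holds for all admissible rational $\rho$. Choose a rational $\rho\in[d(X)/4,\,d(X)/2]$. Then $d(Y)\ge d(X)/2$ on $Q_\rho(X)$, so for an absolute constant $C_0$,
$$h\le C_0M+Th\quad\text{a.e.},\qquad Th(X):=C_0\int_QK(X-Y)\,|b(Y)|\,h(Y)\,dY .$$
Set $\kappa_0=1/(2C_0)$. The two halves of (4), the second with Tonelli's theorem, give
$$T1\le\tfrac12,\qquad\int_Q|b|\,Tg\le\tfrac12\int_Q|b|\,g\quad\text{for all measurable }g\ge0 .$$

Take $g=(h-2C_0M)_+$. Then
$$h\le C_0M+T(2C_0M+g)\le2C_0M+Tg,$$
so $g\le Tg$. It follows that
$$\int_Q|b|\,g\le\tfrac12\int_Q|b|\,g .$$
This integral is finite, because $g\le r^4|\nabla u|$ and $b,\nabla u\in L^2$. Hence $|b|g=0$ a.e. Then $Tg=0$, and so $g=0$ a.e.

We have shown that $d^4|\nabla u|\le2C_0M$. On $Q_{r/2}$ we have $d\ge r/2$, which gives the gradient bound. Finally, for a.e. $(x,t)\in Q_{r/2}$,
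$$|u(x,t)|\le\frac1{|B_{r/2}|}\int_{B_{r/2}}|u(y,t)|\,dy+r\|\nabla u\|_{L^\infty(Q_{r/2})}\le Cr^{-3}M .\qquad∎$$

## 4. Recovering Zhang's second theorem

Zhang's Kato class $K_1$ consists of the fields $b$ for which
$$\mathcal B(h):=\sup_{x,t}\int_{t-h}^t\!\int_{\mathbb R^3}\big[K(x-y,t-s)+K(x-y,s-t+h)\big]\,|b(y,s)|\,dy\,ds$$
tends to $0$ as $h\to0$.

His corrected theorem concerns a solution $u\in L^\infty_tL^2_x\cap L^2_tH^1_x$ of (3) in a domain containing $Q_{4r}(X)$. It assumes $b\in L^2_{\rm loc}$, $\operatorname{div}b=0$ and $b\mathbf 1_{Q_{2r}(X)}\in K_1$. It concludes that $u$ and $\nabla u$ are bounded inside $Q_{2r}(X)$, and that for $r<r_0(b)$,
$$|u(X)|\le Cr^{-3}M',\qquad|\nabla u(X)|\le Cr^{-5}\|\nabla u\|_{L^1(Q_{2r}(X))}+Cr^{-4}M' .$$
Here $M'=\sup_{t-4r^2\le s\le t}\int_{B_r(x)}|u(y,s)|\,dy$, and point values are understood at Lebesgue points.

Compute $\mathcal B$ for $b\mathbf 1_{Q_{2r}(X)}$. On any cylinder $Q_\rho(Y)\subset Q_{2r}(X)$, the quantity in (4) satisfies $\kappa\le2\mathcal B(\rho^2)$. Choose $r_0$ with $2\mathcal B(\rho^2)\le\kappa_0$ for all $\rho<r_0$. Theorem B then applies on every such cylinder with $\rho<r_0$. This gives boundedness away from the bottom and side of $Q_{2r}(X)$. For $r<r_0$, applying it on $Q_r(X)$ gives both displayed estimates, since $M\le M'$. If the Kato condition holds on a slightly larger cylinder, we get boundedness on all of $Q_{2r}(X)$.

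**Remark.** When the Kato condition is assumed only on $Q_{2r}(X)$, boundedness has to be read in this interior sense. To see why, write $x'=(x_1,x_2)$ and let
$$a(x')=\frac{\mathbf 1_{\{x_1>0,\ |x'|<1/2\}}}{|x'|\ln(1/|x'|)}\in L^2(\mathbb R^2).$$
Let $\varphi$ be the logarithmic potential with $-\Delta\varphi=a$. The divergence-free fields $b=(0,0,a)$ and $u=(x_1,0,\varphi-x_3)$ satisfy $Lu=0$, and $b$ vanishes on the ball $B_{2r}(-2re_1)$. Yet by Fatou's lemma,
$$\partial_1\varphi(x')=\frac1{2\pi}\int_{\mathbb R^2}\frac{y_1-x_1}{|y-x'|^2}\,a(y)\,dy\longrightarrow\infty$$
as $x$ tends to the origin within that ball.
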